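\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\sm}{\setminus}
\newcommand{\mn}{\medskip\noindent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{Linear cover time for arbitrary Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubroff and Kahn proved that random walk on an $n$-vertex simple graph is exponentially unlikely to visit every vertex in $Cn$ steps. We extend this to all finite Markov chains by identifying the only obstruction:

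\mn
\textbf{Theorem.} \emph{If a Markov chain visits all $n$ of its states in $Cn$ steps with probability $e^{-o(n)}$, then the states can be partitioned into $o(n)$ sequences that the chain can traverse without skipping ahead, in total time at most $(C+o(1))n$.}

\mn
The same holds if a controller may move the chain $o(n)$ times, and then the converse is also true. The quantitative form of the theorem is best possible up to an absolute constant. For simple graphs it gives the exponential rate $e^{-O(C)}$.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Which Markov chains on $n$ states have a better than exponentially small chance of visiting every state in $O(n)$ steps?

Random walks on simple graphs do not. Dubroff and Kahn \cite[Theorem~1.1]{DK}, settling a conjecture of Benjamini, showed that for each $C$ there is an $\eps>0$ for which such a walk covers the graph in $Cn$ steps with probability less than $e^{-\eps n}$. Bounded degree graphs had been treated by Benjamini, Gurel-Gurevich and Morris \cite{BGM}, and trees and expanders by Yehudayoff \cite{Y}. The paper \cite{DK} also handles chains whose transition probabilities are small enough in terms of $C$, and reversible chains whose stationary probabilities are comparable on a positive fraction of the states. It gives no explicit $\eps$, and asks for a reasonable one.

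Some hypothesis is needed. A walk on a path with a bias to the right, started at the left end, covers the path in linear time with high probability: it moves at positive speed and cannot jump over anything. We show that, among all Markov chains, this is essentially the only way to cover quickly.

Let $X_1,X_2,\ldots$ be a Markov chain with transition matrix $P$ on a set $V$ of size $n$, with any initial law, and let $X_{[T]}=\{X_1,\ldots,X_T\}$. Let $B=(v_1,\ldots,v_k)$ be a sequence of distinct states. A \emph{run} of $B$ is a trajectory that starts at $v_1$, ends on its first visit to $v_k$, and in which
\[
\text{every step from $v_i$ goes to one of $v_1,\ldots,v_{i+1}$.}
\]
Its \emph{duration} is its number of terms. Let $t(B)$ be the least $t$ for which the chain started at $v_1$ begins with a run of duration at most $t$ with probability at least $e^{-\sqrt{k}}$. If there is such a $t$ we call $B$ a \emph{track}. Thus $t(B)\ge |B|$, and a single state is a track with $t(B)=1$.

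We also allow some outside help. Before any step, a controller who knows the past may \emph{intervene}, replacing that step by a move to a state of her choice. The ordinary chain is the case of no interventions.

\begin{thm}\label{MT}
There is an absolute constant $A$ with the following property. Let $1/n\le\eps\le1/2$, and suppose that a Markov chain on $V$, helped by at most $\eps n$ interventions, satisfies
\begin{equation}\label{hyp}
\pr(X_{[T]}=V)\ge e^{-\eps n}.
\end{equation}
Then $V$ has a partition $\B$ into tracks such that
\begin{equation}\label{main1}
\sum_{B\in\B}\frac{t(B)}{\log(2|B|)}\le \frac{AT}{\log(1/\eps)}
\end{equation}
and
\begin{equation}\label{main2}
\sum_{B\in\B}t(B)\le \Big(1+\frac{A}{\log(1/\eps)}\Big)T.
\end{equation}
\end{thm}

\noindent
Nothing is assumed about the chain, not even irreducibility. Informally, \eqref{main1} says that there must be time to run each track of length $k$ on the order of $\log(1/\eps)/\log(2k)$ times. This is best possible apart from the value of $A$ (see Section~\ref{Cons}), and the leading constant in \eqref{main2} is exact, as a directed cycle shows. In particular we get a characterization.

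\begin{cor}\label{iff}
For fixed $C$ and a sequence of chains with $n\to\infty$, the following are equivalent.
\begin{itemize}
\item[(a)] With $o(n)$ interventions, the chain can be made to cover $V$ by time $(C+o(1))n$ with probability $e^{-o(n)}$.
\item[(b)] $V$ can be partitioned into $o(n)$ tracks with $\sum t(B)\le (C+o(1))n$.
\end{itemize}
\end{cor}

To bound a covering probability it is now enough to show that tracks are short, or that they are slow. For the first, measure the distance of $P$ from a skip-free chain by
\[
\sigma(P)=\min\frac1n\sum_{j>i+1}P(v_i,v_j),
\]
the minimum being over orderings $v_1,\ldots,v_n$ of $V$. In the next two statements $C\ge1$, $A'$ is an absolute constant, and $\eps n$ interventions are still allowed.

\begin{cor}\label{skip}
For any chain with $\sigma=\sigma(P)>0$, if $1/n\le \eps\le e^{-A'C/\sigma}$ then $\pr(X_{[Cn]}=V)<e^{-\eps n}$. In particular the expected cover time, from any start, is $\Omega(\sigma n\log n)$.
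\end{cor}

\noindent
So every chain with cover time $o(n\log n)$ is nearly skip-free. (For simple graphs the cover time is at least $(1-o(1))n\log n$, by Feige \cite{F}.) Slowness of tracks gives the theorem of Dubroff and Kahn, with a rate.

\begin{cor}\label{graphs}
Suppose that the chain is random walk on a simple graph, or that $P(v,w)\le (1-P(v,v))/2$ for all $v\ne w$. If $1/n\le\eps\le e^{-A'C}$, then $\pr(X_{[Cn]}=V)<e^{-\eps n}$.
\end{cor}

\noindent
Complete graphs have rate about $e^{-C}$, so this answers \cite[Question~1.8]{DK} up to the constant $A'$. The biased path shows that the $1/2$ cannot be increased.

\mn
\emph{Remark.} In the $\eps$-time-biased walk, each step is handed to the controller with probability $\eps$. Olesker-Taylor, Sauerwald and Sylvester \cite[Theorem~1.6]{OSS} deduced from \cite{DK} that its cover time on $d$-regular graphs is $\omega(n)$ when $\eps=o(1/\log^2d)$. For $\eps\ge 1/n$, Corollary~\ref{graphs} gives $\Omega(n\log(1/\eps))$ on every graph. (Apply it with $\sqrt\eps$ in place of $\eps$, and bound the number of interventions by Markov's Inequality.)

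\medskip
The probabilistic half of the proof of Theorem~\ref{MT} is the following statement. Kill the chain with probability $1/R$ before each step. For the killed chain, let $h_v(x)$ be the probability of visiting $v$ from $x$, let $g_v$ be the expected number of visits to $v$ from $v$ (both counting the initial state), and put
\[
\theta_v=1-\max_{x\ne v}h_v(x).
\]

\begin{thm}\label{forced}
Suppose $K$ is larger than a suitable absolute constant, $T\le Kn$, and the hypotheses of Theorem~\ref{MT} hold with $\eps=e^{-1000K}$. Let $R=e^{12K}$. Then
\begin{equation}\label{trace}
\textstyle\sum_v g_v\le(1+3e^{-K})T,
\end{equation}
and there are numbers $r_v\ge1$ such that
\begin{itemize}
\item[(a)] $\sum_v r_vg_v\le 202\,T$;
\item[(b)] $r_v\ge h_v(x)r_x$ for all $x,v$;
\item[(c)] $\theta_v\le e^{1-K/r_v}$ for all but $3e^{-K}n$ states $v$.
\end{itemize}
\end{thm}

\noindent
Think of $r_v$ as the number of separate approaches to $v$. Then (c) says that a state approached only a few times is almost impossible to avoid from some other state. The second half of the proof turns this into tracks, by showing that a random spanning forest has few leaves and that the chain follows its long branches.

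Two ideas in the first half come from \cite[Section~3]{DK}. One is to sum, over states, martingales that vanish when their state is visited; this goes back to Aldous \cite{A}. The other is a union bound over small multisets of positions of the chain. The martingales of \cite{DK} are built from single steps. Ours are built from long pieces of the trajectory, and the new point (Lemma~\ref{memory}) is that diverting such a piece around $v$ has little effect on later returns to $v$.

We make no attempt to optimize constants, and our results do not determine the exact rate for graphs, or the rate of an individual chain. Here is a case in which a sharp constant seems plausible.

\begin{question}
Is the expected cover time at least $(1-o(1))n\log n$ for all chains with $\max_{v,w}P(v,w)=o(1)$?
\end{question}

\mn
\emph{Outline.} Section~\ref{Prelim} collects tools. Theorem~\ref{forced} is proved in Section~\ref{ForcedSec}. Section~\ref{Forests} finds runs in forests with few leaves, and Section~\ref{Partitions} completes the proof of Theorem~\ref{MT}. The corollaries and the example showing sharpness are in Section~\ref{Cons}.

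\mn
\emph{Usage.} Logarithms are natural and all implied constants are absolute. Subscripts on $\pr$ and $\E$ give the starting state. For a function $f$ and a set $S$ we write $f(S)=\sum_{v\in S}f_v$, and similarly $Q(x,S)$ for a matrix $Q$. Note that \eqref{hyp} implies $T\ge n$.

\section{Preliminaries}\label{Prelim}

We use the following form of Bernstein's Inequality.

\begin{lemma}\label{Bern}
If $\Delta_1,\ldots,\Delta_m$ are martingale differences with $\E[e^{|\Delta_i|/a}\mid\text{past}]\le2$, then for $0\le s\le 2ma$,
\[
\pr\Big(\max_{j\le m}\sum_{i\le j}\Delta_i\ge s\Big)\le \exp[-s^2/(4ma^2)].
\]
\end{lemma}

\noindent
(Expanding the exponential gives $\E[e^{\eta\Delta_i}\mid\text{past}]\le e^{\eta^2a^2}$ for $0\le\eta\le1/a$; take $\eta=s/(2ma^2)$.) The hypothesis holds with $a=O(cM)$ if $\Delta_i$ is obtained by centering a variable whose absolute value is at most $c$ times a conditionally geometric variable of mean $M\ge1$.

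A \emph{killed chain} on a finite set $S$ is given by a substochastic matrix $Q$. The missing mass $Q(v,\partial)=1-Q(v,S)$ goes to a cemetery $\partial$, which we require to be accessible from every state. The Green function is $G=(I-Q)^{-1}$, and the probability of visiting $v$ from $x$ is $G(x,v)/G(v,v)$.

A \emph{forest} assigns to each $v\in S$ a \emph{parent} $p(v)\in S\cup\{\partial\}$, with no cycles or loops. A \emph{$v$-forest} is defined in the same way, except that $v$ has no parent. A \emph{leaf} is a state of $S$ with no children, and $D_v$ is the set of descendants of $v$, including $v$. The weight $\wt$ of a set of directed edges is the product of the corresponding entries of $Q$. Let $Z$ be the total weight of all forests. The \emph{random forest} of $Q$ has law $\wt/Z$. We need the classical tree formula for the Green function; see e.g.\ \cite{PT}.

\begin{lemma}\label{MTT}
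The total weight of the $v$-forests in which $x\in D_v$ is $Z\,G(x,v)$. In particular, the total weight of all $v$-forests is $Z\,G(v,v)$.
\end{lemma}

\begin{lemma}\label{leaf}
Let $S'\subseteq S$ and $x\ne u$. Suppose that, with probability at least $1-\delta$, the killed chain from $x$ visits $u$ and first does so by a step from $S'$. Then in the random forest,
\[
\pr(\text{$u$ has no child in $S'$})\le \delta\, G(u,u).
\]
\end{lemma}

\begin{proof}
Add a state $u'$ that moves to $u$ with probability one, and redirect to $u'$ all transitions from $S'\sm\{u\}$ to $u$. Forests of positive weight for the two chains correspond, with equal weights, and our event becomes the event that $u'$ is a leaf. Deleting the edge from this leaf gives a $u'$-forest with $x\notin D_{u'}$. By Lemma~\ref{MTT}, the probability is at most $G'(u',u')-G'(x,u')\le\delta\,G'(u',u')$, where $G'$ is the new Green function. Finally $G'(u',u')\le G(u,u)$, since each visit to $u'$ is followed by a visit to $u$.
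\end{proof}

The last tool is the tree-valued chain of Anantharam and Tsoucas \cite{AT}. Fix $D\subseteq S$, and consider spanning trees $\ft$ of $D$ directed towards a root. When the root $x$ steps to $y\in D\sm\{x\}$, add the edge $x\to y$ and delete the edge leaving $y$, so that $y$ becomes the root. A step from $x$ to itself changes nothing. Taking steps according to $Q$ defines a substochastic kernel $\Pi$ on trees. It loses mass $q(\ft)=1-Q(x,D)$ at a tree $\ft$ with root $x$.

\begin{lemma}\label{treechain}
As measures on trees, $\wt\Pi=(1-q)\wt$. Consequently $\wt\Pi^s\le\wt$ for all $s$, and $\sum_{s\ge0}(q\wt)\Pi^s\le\wt$.
\end{lemma}

\begin{proof}
Let $\ft'$ have root $y$. Its predecessors $\ft\ne\ft'$ correspond to the states $a\in D\sm\{y\}$: add $y\to a$, and delete the edge $x\to y$ of the resulting cycle. Here $\wt(\ft)Q(x,y)=\wt(\ft')Q(y,a)$. Summing over $a$ and including the step from $y$ to itself gives the identity. The last assertion follows by telescoping.
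\end{proof}

\section{Proof of Theorem~\ref{forced}}\label{ForcedSec}

Set
\[
b=e^K,\qquad R=b^{12},\qquad J=b^{50},\qquad L=1+J(R-1),
\]
and $z=1-1/R$, $\rho=1-1/J$. Call a probability \emph{negligible} if it is $O(\exp[-n/b^{500}])$. Since $\eps=b^{-1000}\ge1/n$ and $K$ is large, $e^{-\eps n}$ exceeds any sum of boundedly many negligible probabilities.

\mn
\emph{Segments and epochs.}
A \emph{segment} $(\gamma_0,\ldots,\gamma_\zeta)$ is a trajectory of the killed chain $zP$, so $\zeta+1$ is geometric with mean $R$. Let $G$ be the Green function of $zP$. Its row sums are $R$, we have $G(x,v)=h_v(x)g_v$, and the kernel $\mu=G/R$ gives the law of $\gamma_\zeta$.

An \emph{epoch} is a sequence of segments, each starting where the previous one ended, that stops with probability $1/J$ after each segment. The total number of terms in its segments is geometric with mean $JR$. Joined together, the segments form a trajectory of the killed chain $(1-1/L)P$, whose Green function we call $\hG$. Thus $\hG\ge G$, and computing the law of the last state in two ways gives
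\begin{equation}\label{endlaw}
\textstyle J^{-1}\sum_{i\ge0}\rho^i\mu^{i+1}=\hG/L.
\end{equation}

We generate $(X_t)$ from epochs. The chain follows the current epoch until it is exhausted or the controller intervenes, and then begins a fresh epoch from its current position. An epoch that is interrupted is still regarded as having been generated in full. After time $T$ we continue without interventions. So the start $x_j$ of the $j$th epoch is determined by $X_1$, the earlier epochs and the controller's private randomness, and given these, the $j$th epoch has the usual law.

The number of epochs exhausted by time $T$ is dominated by a sum of $T$ independent geometric variables on $\{0,1,\ldots\}$ with mean $1/(L-1)$. There are at most $\eps n$ interventions. So by Lemma~\ref{Bern}, with all but negligible probability, at most
\[
N=\lceil(1+1/b)T/L\rceil
\]
epochs are begun by time $T$. Note that
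\begin{equation}\label{Nbounds}
T\le NL\le(1+2/b)T\qquad\text{and}\qquad T\le NJR\le 2T.
\end{equation}
In particular $NJ\le n/2$, and the probability that the first $N$ epochs have more than $n$ segments is negligible. Hence the event
\[
\mathcal C=\{\text{the first $N$ epochs cover $V$ and have at most $n$ segments}\}
\]
has probability at least $e^{-\eps n}/2$. From now on we consider only these $N$ epochs, and always use Lemma~\ref{Bern} with $m=n$ and $s=n/b^2$. Its bound is then $\exp[-n/(4b^4a^2)]$.

Let $\xi_j$ be the sum of $\hG(y,y)$ over the states $y$ that are first visited in epoch $j$. Its conditional mean is at most $\sum_y\hG(x_j,y)=L$, and it is at most $L$ times the number of terms of the epoch. On $\mathcal C$ we have $\sum\xi_j=\tr\hG$, which is not random. So Lemma~\ref{Bern}, with $a=O(L^2)$, forces
\begin{equation}\label{trhat}
\tr\hG\le NL+n/b^2\le(1+3/b)T\le bn.
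\end{equation}
This proves \eqref{trace}.

Set $c_v=\log(e/\theta_v)$ and
\[
V'=\Big\{v:\ \theta_v\ge1/b,\ \ \sum_y\hG(y,y)h_v(y)^2\le Rb^2\Big\}.
\]
Since $\sum_vh_v(y)^2\le R$ for each $y$, \eqref{trhat} shows that at most $n/b$ states violate the second condition. States violating the first satisfy (c) whatever $r_v\ge1$ we choose with $r_v\ge 1$, as then $e^{1-K/r_v}>1/b$. For $v\in V'$ we have $c_v\le K+1$. Our main task is the following dual form of the theorem.

\begin{lemma}\label{dual}
If $w\in[0,1]^{V'}$ and $W:=\sum w_v\ge n/b$, then for some $x\in V$,
\[
\sum_vw_vc_vh_v(x)>\kappa:=\frac{KWR}{100\,T}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{forced} given Lemma~\ref{dual}]
Let $\nu$ range over measures on $V$ of total mass $200T/R$, and write $\nu h_v=\sum_x\nu(x)h_v(x)$. For each $w\in[0,1]^{V'}$ there is a $\nu$ with
\[
\textstyle\sum_vw_v(2-c_v\,\nu h_v/K)\le 2n/b.
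\]
Indeed this is trivial if $W<n/b$, and otherwise we put all the mass at the $x$ of Lemma~\ref{dual}. By the Minimax Theorem, a single $\nu$ works for every $w$. For this $\nu$, at most $2n/b$ states of $V'$ have $c_v\,\nu h_v<K$. So (c) holds with $r_v=1+\nu h_v$. We have (b) because $h_v(y)\ge h_x(y)h_v(x)$ for all $y$, and (a) because $\sum r_vg_v=\tr G+200T$.
\end{proof}

\noindent
\emph{Diverting a segment.}
For $v\in V'$ and a segment starting at $x\ne v$, define
\[
\lambda_v=\one_{\{v\notin\{\gamma_0,\ldots,\gamma_\zeta\}\}}\Big(1+\sum_{s=0}^{\zeta}\frac{zP(\gamma_s,v)}{1-h_v(\gamma_s)}\Big).
\]
For a segment starting at $v$, put $\lambda_v=1$. For $x\neq v$, this is the likelihood ratio of the following diversion: when the segment is about to step to $v$, cancel the step and condition the rest of the segment to avoid $v$. Note that $\lambda_v\in\{0\}\cup[1,\infty)$ and
\begin{equation}\label{lamsum}
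\textstyle\sum_{v\in V'}|\lambda_v-1|\le 2b(\zeta+1).
\end{equation}
Let $\alpha_v(x,y)$ be the probability that the segment from $x$ visits $v$ and first does so by a step from $y$ (so $\alpha_v(v,\cdot)=0$).

\begin{lemma}\label{lambda}
For $v\in V'$, $x\in V$ and any function $f$ on $V$,
\begin{equation}\label{lamf}
\E_x[(\lambda_v-1)f(\gamma_\zeta)]=\sum_{y\ne v}\alpha_v(x,y)\,\frac{\mu f(y)-\mu f(v)}{1-h_v(y)}.
\end{equation}
In particular $\E_x\lambda_v=1$. Moreover $\E_x[\lambda_v\log\lambda_v]\le 3c_vh_v(x)$.
\end{lemma}

\begin{proof}
We may assume $x\ne v$. Let $f^*(y)$ be the mean of $f(\gamma_\zeta)$ for a segment from $y$ conditioned to avoid $v$. By the Markov property at each time $s$, the sum in the definition of $\lambda_v$ contributes $\sum_y\alpha_v(x,y)f^*(y)$ to the left side of \eqref{lamf}. Segments that visit $v$ contribute $-\sum_y\alpha_v(x,y)\mu f(v)$. Now \eqref{lamf} follows from
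\[
\mu f(y)=h_v(y)\mu f(v)+(1-h_v(y))f^*(y).
\]

Let $\eta$ be the sum of $zP(\gamma_s,v)$ over the times $s\le\zeta$ that precede any visit to $v$, and write $h=h_v(x)$. Then $\E_x\eta=h$. Since $\E_y\eta\le1$ for every $y$, the Markov property gives $\E_x\eta^2\le2h$. So $\xi=(\lambda_v-1)_+\le\eta/\theta_v$ has $\E_x\xi^2\le2h/\theta_v^2$, while $\E_x\xi=h$. By Jensen's Inequality for the measure biased by $\xi$,
\[
\E_x[\lambda_v\log\lambda_v]\le\E_x[\xi+\xi\log(1+\xi)]\le h+h\log(1+2/\theta_v^2)\le3c_vh.\qedhere
\]
\end{proof}

Let $f_v=\sum_{i\ge0}\rho^i\mu^ih_v$. Thus $f_v(x)$ is the expected number of segments containing $v$ in an epoch from $x$, and
\begin{equation}\label{fv}
\textstyle f_v=h_v+\rho\mu f_v,\qquad \sum_vf_v(x)\le JR.
\end{equation}
The effect of a diversion on the later segments of the epoch is measured by
\[
e_v(x)=\rho\,\E_x[(\lambda_v-1)f_v(\gamma_\zeta)].
\]

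\begin{lemma}\label{memory}
If $y_1=x,y_2,\ldots$ are the starts of the segments of an epoch, then
\[
\E_x\sum_i\sum_{v\in V'}|e_v(y_i)|\le 3L/b^4.
\]
\end{lemma}

\begin{proof}
Define $d\ge0$ by
\[
d(u,v)^2=\sum_y\frac{(\hG(u,y)-\hG(v,y))^2}{\hG(y,y)}.
\]
By \eqref{endlaw}, $\mu f_v=(J/L)\hG h_v$, and $J/L\le2/R$. So Cauchy--Schwarz and the definition of $V'$ give
\[
|\mu f_v(u)-\mu f_v(v)|\le (2/R)\cdot b\sqrt R\cdot d(u,v)=2b^{-5}d(u,v)\qquad(v\in V').
\]
First visits to different states use different steps of a segment. So by \eqref{lamf} and $\theta_v\ge1/b$, the expectation in the lemma is at most $2b^{-4}\,\E_x\sum d(u,v)$, where the sum is over the steps $(u,v)$ of the epoch.

Fix $y$, and let $\phi=\hG(\cdot,y)$ and $Q=(1-1/L)P$. Since $Q\phi=\phi-\one_y$,
\[
\sum_vQ(u,v)(\phi(v)-\phi(u))^2\le (Q-I)(\phi^2)(u)+2\phi(y)\one_y(u).
\]
Multiplying by $\hG(x,u)$ and summing over $u$ gives
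\[
\textstyle\E_x\sum(\phi(v)-\phi(u))^2\le-\phi(x)^2+2\hG(x,y)\hG(y,y).
\]
Now divide by $\hG(y,y)$ and sum over $y$, to get $\E_x\sum d(u,v)^2\le2L$. The expected number of steps is less than $L$, so $\E_x\sum d(u,v)\le\sqrt2L$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{dual}]
Suppose there is no such $x$. Then
\begin{equation}\label{Jkappa}
\textstyle\sum_vw_vc_vf_v(x)\le J\kappa\quad\text{for all $x$.}
\end{equation}
(Sums over $v$ in this proof are over $V'$.) Let $\ell_v(j)=\sum_{i\le j}f_v(x_i)$. By \eqref{fv} and \eqref{Nbounds},
\begin{equation}\label{load}
\textstyle\sum_v\ell_v(N)\le2T\le 2Kn.
\end{equation}

We define processes $Y_v$, initially $1$ and updated after each segment. Call $v$ \emph{active} for a segment of epoch $j$ if $\ell_v(j)\le b^4$ and $Y_v<b$ at the start of the segment. If $v$ is active we multiply $Y_v$ by $\lambda_v$, and otherwise we leave it alone. Each $Y_v$ is a martingale with values in $\{0\}\cup[1,\infty)$, and by \eqref{lamsum} the changes during one segment satisfy
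\begin{equation}\label{dY}
\textstyle\sum_v|\Delta Y_v|\le 2b^2(\zeta+1).
\end{equation}
Let $\psi(y)=y\min\{\log y,K\}$, with $\psi(0)=0$, and let $\Psi$ be the final value of $\sum w_v\psi(Y_v)$. Write $\bar Y_v=Y_v\one_{\{v\text{ active}\}}$, let $\bar Y_v^{j}$ be its value at the start of epoch $j$, and put
\[
\Phi=\sum_{j\le N}\sum_vw_vc_v\bar Y_v^jf_v(x_j).
\]
We show that on $\mathcal C$, apart from events of negligible probability,
\begin{align}
\Psi&\ge KW/2,\label{one}\\
\Psi&\le 3\Phi+2n/b^2,\label{two}\\
\Phi&\le 3NJ\kappa+n/b^2.\label{three}
\end{align}
These are incompatible, since $NJ\kappa\le KW/50$ by \eqref{Nbounds} and $n/b^2\le W/b$. So this will prove the lemma.

\mn
\emph{Proof of \eqref{one}.}
By \eqref{dY} and Lemma~\ref{Bern}, we may assume that the final value of $\sum w_vY_v$ is at least $W-n/b^2$. If $v$ is not among the $x_j$, then the first segment containing $v$ has $\lambda_v=0$. So on $\mathcal C$, any $v$ that ends with $0<Y_v<b$ is among the $x_j$ or has $\ell_v(N)>b^4$. By \eqref{load} there are at most $N+2Kn/b^4\le n/b^3$ such states, and they contribute at most $n/b^2$ to $\sum w_vY_v$. Hence the states with $Y_v\ge b$ contribute at least $W/2$, and for these $\psi(Y_v)=KY_v$.

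\mn
\emph{Proof of \eqref{two}.}
We have $\psi(y)\le y\log y$, with equality for $y<b$. So by Lemma~\ref{lambda}, a segment from $y$ increases $\psi(Y_v)$ by at most $3c_v\bar Y_vh_v(y)$ in conditional expectation.

Condition on the past at the start of epoch $j$. Let $y_1=x_j,y_2,\ldots$ be the starts of its segments, and let $a_i$ be the value of $\bar Y_v$ at the start of the $i$th, with $a_i=0$ if there is no such segment. Then $a_{i+1}\le a_i\lambda_v$, so by \eqref{fv},
\[
\E[a_{i+1}f_v(y_{i+1})]\le\E\big[a_i\big(f_v(y_i)-h_v(y_i)+e_v(y_i)\big)\big].
\]
Summing over $i$ and using $a_i\le b$ gives
\[
\textstyle\E\sum_ia_ih_v(y_i)\le \bar Y_v^jf_v(x_j)+b\,\E\sum_i|e_v(y_i)|.
\]
By Lemma~\ref{memory}, the conditional expected increase of $\sum w_v\psi(Y_v)$ during epoch $j$ is therefore at most
\[
\textstyle3\sum_vw_vc_v\bar Y_v^jf_v(x_j)+9(K+1)L/b^3.
\]
These bounds sum to at most $3\Phi+n/b^2$. On $\{0\}\cup[1,\infty)$ the function $\psi$ is $(K+1)$-Lipschitz. So by \eqref{dY}, Lemma~\ref{Bern} applies to the centered increases over whole epochs, with $a=O(b^3JR)$. Since $\psi(1)=0$, this gives \eqref{two}.

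\mn
\emph{Proof of \eqref{three}.}
For a multiset $\xx$ of $N$ states, let
\[
\textstyle V_\xx=\{v\in V':\sum_{x\in\xx}f_v(x)\le b^9\},\qquad M^\xx_x=\sum_{v\in V_\xx}w_vc_vf_v(x)Y_v\quad(x\in\xx).
\]
For fixed $\xx$, each $M^\xx_x$ is a martingale, whose initial value is at most $J\kappa$ by \eqref{Jkappa}.

Fix also a submultiset $\xx'$ of size at least $N/b$. Consider the event that each $M^\xx_x$ with $x\in\xx'$ reaches $2J\kappa$ within the first $n$ segments. Stop each of these martingales when it does so, and add them. On our event the sum increases by at least
\[
NJ\kappa/b\ge KW/(100b)\ge n/b^2.
\]
By \eqref{dY} and the definition of $V_\xx$, its increments are at most $b^{12}(\zeta+1)$ in absolute value. So Lemma~\ref{Bern}, with $a=O(b^{24})$, bounds the probability of the event by $\exp[-\Omega(n/b^{52})]$. The number of pairs $(\xx,\xx')$ is at most
\[
2^N\binom{n+N}{N}\le(4eL)^N\le\exp[n/b^{60}].
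\]
We may therefore assume that the event occurs for no pair.

Now take $\xx=\{x_1,\ldots,x_N\}$. By \eqref{load}, at most $n/b^8$ states of $V'$ lie outside $V_\xx$. By the definition of ``active,'' each contributes at most $(K+1)b^5$ to $\Phi$, for a total of at most $n/b^2$. The contribution of $V_\xx$ to the $j$th term of $\Phi$ is at most $bJ\kappa$ by \eqref{Jkappa}. It is also at most the value of $M^\xx_{x_j}$ at the start of epoch $j$, so it is at least $2J\kappa$ for fewer than $N/b$ values of $j$. This gives \eqref{three}.
\end{proof}

\section{Forests with few leaves}\label{Forests}

For a killed chain $Q$, the \emph{$Q$-weight} of a sequence $B$ of distinct states is the probability that the killed chain, started at the first state of $B$, begins with a run of $B$.

\begin{lemma}\label{blocks}
Let $Q$ be a killed chain on $S$ with Green function $G$, and let $\Lambda$ be the expected number of leaves of its random forest. Let $k\ge2$ be an integer and $\Gamma=\tr G+k^{24}\Lambda$. Then all but $O(k^{-1/3}\Gamma)$ states of $S$ can be covered by disjoint sequences of length $k$, each of $Q$-weight at least $e^{-\sqrt k/2}$.
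\end{lemma}

Let $F$ be the random forest. Given $F$, let $\omega_v$ be a trajectory of $Q$ from $v$, stopped when it leaves $D_v$. Let $\tau_v$ be its number of steps and $y_v\in(S\sm D_v)\cup\{\partial\}$ its last state. Call a step from $x$ a \emph{skip} if it goes to a point outside $D_x\cup\{p(x)\}$. We will show that most of the $\omega_v$ are short and have no skips.

Say $v$ is an \emph{only child} if $p(v)\in S$ and $p(v)$ has no other child. The number of leaves is the number of children of $\partial$ plus $\sum_{u\in S}(\#\{\text{children of }u\}-1)_+$. Hence
\begin{equation}\label{only}
\E|\{v:\text{$v$ is not an only child}\}|\le2\Lambda.
\end{equation}

A forest with $D_v=D$ consists of a forest $F_0$ on $S\sm D$, a spanning tree $\ft$ of $D$ rooted at $v$, and an edge from $v$ to a point outside $D$. These three can be chosen freely. As $\omega_v$ moves within $D$ we update $\ft$ as in Lemma~\ref{treechain}.

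\begin{claim}\label{c1}
$\E\sum_v\tau_v\le\tr G$.
\end{claim}

\begin{proof}
Summing over the edge from $v$ gives a factor $q(\ft)$. So by Lemma~\ref{treechain},
\begin{align*}
Z\,\E\sum_v\tau_v&=\sum_{D,F_0}\wt(F_0)\sum_{s\ge0}\sum_{\ft,\ft'}q(\ft)\wt(\ft)\Pi^s(\ft,\ft')\\
&\le\sum_{D,F_0,\ft'}\wt(F_0)\wt(\ft').
\end{align*}
The last sum is the total weight of all $x$-forests, summed over $x$. By Lemma~\ref{MTT} it equals $Z\tr G$.
\end{proof}

\begin{claim}\label{c2}
$\E|\{v:y_v\ne p(v)\}|=O(\Gamma/k^6)$.
\end{claim}

\begin{proof}
Let $M=k^6$ and $S^*=\{u\in S:\sum_xQ(x,u)\le M\}$, so that $|S\sm S^*|\le|S|/M\le\Gamma/M$. By this, \eqref{only} and Claim~\ref{c1}, we need only count those $v$ that are the only child of some $u\in S^*$ and have $\tau_v\le M$ and $y_v\ne u$. Their expected number is
\[
\frac1Z\sum_{D,F_0}\wt(F_0)\sum_{u,v}Q(v,u)\sum_{s<M}\sum_{\ft,\ft'}\wt(\ft)\Pi^s(\ft,\ft')\sum_{y\notin D\cup\{u\}}Q(x,y).
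\]
Here $u$ ranges over the leaves of $F_0$ in $S^*$, $v$ over $D$, and $\ft$ over trees rooted at $v$, while $x$ denotes the root of $\ft'$.

By Lemma~\ref{treechain}, the sum over $\ft$ is at most $\wt(\ft')$. It vanishes unless $v$ has depth at most $s$ in $\ft'$, since an update increases depths by at most one. Now $F_0$, $\ft'$ and the edge $x\to y$ form a forest $F'$ in which $u$ is a leaf, and the pair $(F',x)$ determines $(D,F_0,\ft',y)$. Given $F'$ and $v$, there are $M$ choices for $s$, and at most $M$ for $x$, which is an ancestor of $v$ at distance less than $M$. So the expression is at most
\[
M^2\sum_{u\in S^*}\sum_vQ(v,u)\,\pr(\text{$u$ is a leaf})\le M^3\Lambda\le\Gamma/k^6.\qedhere
\]
\end{proof}

\begin{claim}\label{c3}
$\E|\{v:\text{$\omega_v$ has a skip}\}|=O(\Gamma/k^2)$.
\end{claim}

\begin{proof}
Given $F$, let $\Sigma$ be the sum of $Q(x,y)$ over all skips $(x,y)$. If $\omega_x$ begins with a skip then $y_x\ne p(x)$, so $\E\Sigma=O(\Gamma/k^6)$ by Claim~\ref{c2}.

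By \eqref{only} and the preceding claims, we need only count the only children $v$ for which $\omega_v$ has a skip, $\tau_v\le k^2$ and $y_v=p(v)$. Given $F$, the probability of this for a particular $v$ is at most
\[
k^2\sum_{\text{skips }(x,y),\ y\in S}Q(x,y)\sum_{s<k^2}Q^s(y,p(v)).
\]
Different only children have different parents, so the sum over $v$ is at most $k^4\Sigma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{blocks}]
Call $v$ \emph{weak} if $Q(v,p(v))<k^{-4}$. If $\omega_v$ has no skip, then its last step is from $v$ to $p(v)$. So for weak $v$, with conditional probability at least $1-k^{-2}$, either $\omega_v$ has a skip or $\tau_v>k^2$. By Claims~\ref{c1} and~\ref{c3}, the expected number of weak states is $O(\Gamma/k^2)$.

Keep the edge from $v$ to $p(v)$ only when $v$ is an only child and is not weak. This partitions $S$ into directed paths, whose expected number is $O(\Gamma/k^2)$. Cut each path after every $k$th state, with a uniformly random offset, and call the pieces of length exactly $k$ \emph{blocks}. The expected number of states outside the blocks is $O(\Gamma/k)$.

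Suppose $v$ is the $j$th state of a block, with $j<k$. Its descendants at depth less than $j$ are exactly the first $j$ states of the block. Let $a_v$ be the probability, given $F$ and the blocks, that $\omega_v$ has no skip and visits no other descendant of $v$. Without skips the depth decreases by at most one at each step, so
\[
1-a_v\le\pr(\text{$\omega_v$ has a skip}\mid F)+\pr(\tau_v>j\mid F).
\]
Given $F$, each value of $j$ has probability at most $1/k$. So Claims~\ref{c1} and~\ref{c3} give $\E\sum(1-a_v)=O(\Gamma/k)$. Also $a_v\ge Q(v,p(v))\ge k^{-4}$, and $\log(1/a)\le(1-a)(1+\log(1/a))$ for $0<a\le1$. Hence
\[
\textstyle\E\sum\log(1/a_v)=O(\Gamma k^{-1}\log k).
\]

Concatenating trajectories of this kind for $j=1,\ldots,k-1$ produces a run. So the $Q$-weight of a block is at least the product of its $a_v$. The expected number of states in blocks of $Q$-weight less than $e^{-\sqrt k/2}$ is therefore $O(\Gamma k^{-1/2}\log k)$. We discard these blocks, and choose an outcome in which the number of uncovered states is at most its expectation.
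\end{proof}

\section{Partitions}\label{Partitions}

We now prove Theorem~\ref{MT}. Let $K=\log(1/\eps)/1000$. If $K=O(T/n)$, the partition into single states will do. So we may assume that Theorem~\ref{forced} applies. We keep its notation, with $z=1-1/R$, and set $m_v=K/r_v\le K$. Then
\begin{equation}\label{budget}
\textstyle\sum_vg_v/m_v=O(T/K).
\end{equation}
Our aim is to put most states $v$ in tracks of length exponential in $m_v$.

For an offset $\vartheta\in[0,1)$ and $i\ge0$, let
\[
U_i=\{v:m_v\ge e^{i+\vartheta}\},\qquad S_i=U_i\sm U_{i+1},\qquad k_i=\lceil\exp(e^i/100)\rceil.
\]
Thus
\begin{equation}\label{logk}
1/\log(2k_i)=O(1/m_v)\quad\text{for $v\in S_i$.}
\end{equation}
For $u\in S_i$, let $\delta_u$ be the minimum, over $x\in U_i\sm\{u\}$, of the probability that the chain $zP$ from $x$ dies or leaves $U_i$ before reaching $u$. (Take $\delta_u=1$ if there is no such $x$.) Put $\beta_u=\min\{1,g_u\delta_u\}$.

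\begin{claim}\label{offset}
There is a $\vartheta$ for which $\sum_{u\in U_0}\beta_ue^{m_u/4}=O(T/K)$.
\end{claim}

\begin{proof}
Choose $\vartheta$ uniformly, setting $\beta_u=0$ for $u\notin U_0$. The exceptional states in Theorem~\ref{forced}(c) contribute at most $3e^{-3K/4}n=O(T/K)$. Let $u$ be any other state with $m_u\ge1$, and put $s=e^{-m_u/2}$, so that $\theta_u\le es^2$.

Start $zP$ at an $x\ne u$ with $1-h_u(x)=\theta_u$, and stop it at $u$ or $\partial$. Along this trajectory $1-h_u$ is a nonnegative martingale, where $h_u(\partial)=0$. So with probability at least $1-es$ it stays below $s$. In that case the chain reaches $u$, and by Theorem~\ref{forced}(b) every state $y$ on the way has
\[
m_y\ge(1-s)m_u\ge e^{-2s}m_u.
\]
The probability that some threshold $e^{i+\vartheta}$ lies in $(e^{-2s}m_u,m_u]$ is at most $2s$. If none does, then $\beta_u\le esg_u$. So $\E\beta_u\le5g_ue^{-m_u/2}$, and the claim follows from \eqref{budget}, since $e^{-m/4}=O(1/m)$.
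\end{proof}

Fix such a $\vartheta$.

\begin{claim}\label{level}
For each $i$, all but $O(k_i^{-1/3}g(S_i)+k_i^{24}\beta(U_i))$ states of $S_i$ can be covered by disjoint sequences in $S_i$ of length $k_i$ and $zP$-weight at least $e^{-\sqrt{k_i}/2}$.
\end{claim}

\begin{proof}
Let $Q$ be the restriction of $zP$ to $U_i$, and $F$ its random forest. The Green function $G_i$ of $Q$ has $G_i(v,v)\le g_v$. So by Lemma~\ref{leaf},
\begin{equation}\label{nochild}
\pr(\text{$u$ has no child in $U_j$})\le\beta_u\qquad(j\ge i,\ u\in S_j).
\end{equation}
Let $H$ be the set of states of $S_i$ that have a child in $U_{i+1}$. Descending from a member of $H$ through $U_{i+1}$, we arrive at a state of $U_{i+1}$ with no child in $U_{i+1}$. Different members of $H$ give different states, so \eqref{nochild} implies $\E|H|\le\beta(U_{i+1})$.

Now condition on the parents of all states of $U_{i+1}$. This determines $H$, and for each $y\in U_{i+1}$ it determines the first ancestor $y^*\in H\cup\{\partial\}$ of $y$ outside $U_{i+1}$. Define a killed chain on $S_i$ by
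\[
\textstyle\widetilde Q(v,u)=Q(v,u)+\sum_{y\in U_{i+1}:\,y^*=u}Q(v,y).
\]
Whenever a state of $S_i$ has a parent $y\in U_{i+1}$, replace this parent by $y^*$. This preserves the presence or absence of cycles, so the conditional law of the result is that of the random forest of $\widetilde Q$. Each of its leaves is a leaf of $F$ or lies in $H$. By \eqref{nochild}, the unconditional expected number of its leaves is therefore at most $\beta(U_i)$.

Let $\widetilde G$ and $\widetilde Z$ be the Green function and total forest weight of $\widetilde Q$, and let $Z$ be the total forest weight of $Q$. An acyclic choice $E$ of edges leaving the states of $U_{i+1}$ has probability $\wt(E)\widetilde Z/Z$. For $v\in S_i$, Lemma~\ref{MTT} shows that $\wt(E)\widetilde Z\,\widetilde G(v,v)$ is the weight of the $v$-forests of $Q$ containing $E$. Summing over $E$ gives $\E\,\widetilde G(v,v)=G_i(v,v)\le g_v$.

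Apply Lemma~\ref{blocks} to $\widetilde Q$ with $k=k_i$, and discard the sequences that meet $H$. On the others $\widetilde Q$ agrees with $zP$. The expected number of uncovered states satisfies the bound in the claim, so some outcome does.
\end{proof}

Let $B$ be one of the sequences of Claim~\ref{level}, of length $k$, and put $\eta=e^{-\sqrt k/2}$. Choose a run of $B$ with probability proportional to its probability under $zP$. Let $v$ be a state of $B$ other than the last. Splitting the run at its visits to $v$ gives an initial piece, a freely chosen sequence of permitted excursions from $v$, and a final piece. The permitted excursions have total weight at most $1-1/g_v$, so the number of visits to $v$ is geometric with mean at most $g_v$.

Thus the mean duration of the run is at most $g(B)$, and with probability at least $\eta$ the duration is at most $g(B)/(1-\eta)$. Runs this short have total probability at least $\eta^2=e^{-\sqrt k}$ under $zP$, hence also under $P$. So $B$ is a track, and
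\begin{equation}\label{tB}
t(B)\le g(B)/(1-\eta)=\big(1+O(1/\log(2k))\big)g(B).
\end{equation}

Let $\B$ consist of these tracks, for all $i$, with the remaining states as singletons. States outside $U_0$ have $m_v<e$, so there are $O(T/K)$ of them by \eqref{budget}. By \eqref{logk} and \eqref{budget},
\begin{equation}\label{gsum}
\textstyle\sum_ig(S_i)/\log(2k_i)=O(T/K),
\end{equation}
and in particular $\sum_ik_i^{-1/3}g(S_i)=O(T/K)$. For $u\in S_j$ we have $\sum_{i\le j}k_i^{24}=O(e^{m_u/4})$, so Claim~\ref{offset} gives $\sum_ik_i^{24}\beta(U_i)=O(T/K)$. Hence $\B$ has $O(T/K)$ singletons. With \eqref{tB} and \eqref{gsum} this proves \eqref{main1}.

Finally, since each $g_v\ge1$, \eqref{tB}, \eqref{gsum} and \eqref{trace} give
\[
\textstyle\sum_{B\in\B}t(B)\le g(V)+O(T/K)\le T+O(T/K),
\]
which is \eqref{main2}. \qed

\section{Consequences and sharpness}\label{Cons}

\begin{proof}[Proof of Corollary~\ref{iff}]
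Given (a), apply Theorem~\ref{MT} with $\eps\to0$ slowly enough. Each term on the left of \eqref{main1} is at least $1$, so $|\B|=o(n)$, and \eqref{main2} bounds the total time.

Given (b), intervene to move to the start of the first track, and at the end of each run to move to the start of the next. This covers $V$ by time $1+\sum t(B)$ with probability at least
\[
\textstyle\exp\big[-\sum\sqrt{|B|}\big]\ge\exp\big[-\sqrt{n|\B|}\big]=e^{-o(n)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{skip}]
For a track $(v_1,\ldots,v_k)$, let $s_i$ be the probability of stepping from $v_i$ to a state outside $\{v_1,\ldots,v_{i+1}\}$. Considering the first step from each $v_i$ shows that $\prod_{i<k}(1-s_i)\ge e^{-\sqrt k}$, so $\sum_{i\le k}s_i\le\sqrt k+1$. If \eqref{hyp} holds with $T\le Cn$, then listing the tracks of $\B$ one after another gives
\[
\sigma n\le\sum_{B\in\B}(\sqrt{|B|}+1)=O\Big(\sum_{B\in\B}\frac{t(B)}{\log(2|B|)}\Big)=O\Big(\frac{Cn}{\log(1/\eps)}\Big).
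\]
This is false if $\eps\le e^{-A'C/\sigma}$ with $A'$ large. For the cover time, take $\eps=1/n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{graphs}]
Let $B=(v_1,\ldots,v_k)$ be a track and $t=t(B)$. Under either hypothesis,
\[
P(v_i,v_{i+1})\le(1-P(v_i,v_i))/2\qquad(1<i<k).
\]
(In a graph, such a $v_i$ is adjacent to both $v_{i-1}$ and $v_{i+1}$.) Let $a\ge0$, and give the chain the value $\cosh(a(i-1))$ at $v_i$, and the value $0$ once it has taken a step not permitted in a run. Until $v_k$ is reached, each step multiplies the conditional expected value by at most $\cosh a$. By optional stopping,
\[
e^{-\sqrt k}\le\frac{(\cosh a)^t}{\cosh(a(k-1))}\le2\exp[a^2t/2-a(k-1)].
\]
Taking $a=(k-1)/t$ gives $t\ge(k-1)^2/(2\sqrt k+2)$. Since also $t\ge k$, the left side of \eqref{main1} is $\Omega(n)$ for every partition into tracks. So \eqref{hyp} with $T\le Cn$ implies $\log(1/\eps)=O(C)$.
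\end{proof}

\noindent
\emph{Sharpness of \eqref{main1}.}
Fix $0<q\le1/2$ and an integer $r\ge2$, and let $n$ be large. Consider the chain on $\mathbb Z/n\mathbb Z$ that adds $2$ with probability $q$, and otherwise adds $1$.

By time $T=rn+2$ the chain has gone around $r$ times. It can have missed $v$ only if its first $r$ steps from $v-1$ all added $2$. If we sample the steps from each state in advance, these events are independent for different $v$. So
\[
\pr(X_{[T]}=V)\ge(1-q^r)^n\ge e^{-\eps n},\qquad \eps=2q^r\le q^{r/2},
\]
and the right side of \eqref{main1} is $O(n/\log(1/q))$.

On the other hand, in a track $(v_1,\ldots,v_k)$ only one of the two steps from $v_i$ is permitted when $i<\min\{k,\lfloor n/2\rfloor\}$. So $q(\min\{k,\lfloor n/2\rfloor\}-1)\le\sqrt k$, which for large $n$ forces $k\le4/q^2$. For every partition into tracks, the left side of \eqref{main1} is therefore at least $n/\log(8/q^2)$. The two sides agree up to an absolute constant, for all $q$ and $r$.

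\end{document}
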